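\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\begin{center}
{\bf\large A short proof of Grechkoseeva's theorem on covers\\
of finite simple groups of Lie type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $G$ be a finite group and let $\omega(G)$ be its \emph{spectrum}, the set of orders of its elements. A \emph{proper cover} of $G$ is a finite group $H$ with a normal subgroup $K\neq1$ such that $H/K\simeq G$. If no proper cover has the same spectrum as $G$, then $G$ is called \emph{recognizable by spectrum among covers}. We use the Atlas names for simple groups.

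The only nonabelian simple groups without this property are $^3D_4(2)$, $U_5(2)$, and $U_3(q)$ for Mersenne primes $q$ such that $q^2-q+1$ is prime \cite[Corollary~1]{GS}. The history of this result is told in the survey \cite{Survey}. A large part of it is the following theorem of Grechkoseeva \cite{Gr15}, for which we give a simpler proof.

\begin{theorem}\label{t:main}
The following simple groups are recognizable by spectrum among covers: $S_{2n}(q)$ $(n\geqslant2)$, $O_{2n+1}(q)$ $(n\geqslant3$, $q$ odd$)$, $O^\pm_{2n}(q)$ $(n\geqslant4)$, $^3D_4(q)$ $(q>2)$, $F_4(q)$, $E_6(q)$, $^2E_6(q)$, and $E_7(q)$.
\end{theorem}

From now on, $S$ is one of these groups and $p$ is the prime dividing $q$. For a group element $g$, put $\nu(g)=1+g+\dots+g^{|g|-1}$, and call $g$ \emph{active} on a module $V$ if $V\nu(g)\neq0$. A standard reduction (Lemma~\ref{l:red}) derives the theorem from two propositions.

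\begin{prop}\label{p:equi}
For every nonzero $S$-module $V$ in characteristic $p$, some $g\in S$ with $p|g|\notin\omega(S)$ is active on $V$.
\end{prop}

\begin{prop}\label{p:cross}
For every nonzero $S$-module $V$ in prime characteristic $r\neq p$, some $g\in S$ with $r|g|\notin\omega(S)$ is active on $V$.
\end{prop}

In \cite{Gr15}, the case $r\neq p$ for classical groups other than $S_4(q)$ is quoted from a separate paper \cite{Gr11}. For exceptional groups it involves a case analysis on $r$, the Hall--Higman theorem, and a theorem of Zavarnitsine on representations of $^3D_4(q)$. We replace all of this by one observation: $S$ has a single element that is active on every faithful module in every characteristic $r\neq p$, and whose order is maximal under divisibility among the orders of $p'$-elements. For $S_4(q)$ this is the argument of \cite{Gr15}.

For $r=p$, the proof in \cite{Gr15} quotes fixed vector theorems from \cite{GT,SZ}, Suprunenko's theorem on minimal polynomials of unipotent elements, and the full description of the spectra of symplectic and orthogonal groups. We use instead one consequence of the general theorems of Steinberg and Premet on weights (Lemma~\ref{l:weights}) and a count of eigenvalues (Lemma~\ref{l:mixed}). Apart from these theorems, we quote Zsigmondy's theorem, standard facts on subgroups of $S$, and known element orders of the exceptional groups. No result on covers is assumed.

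Several ideas are borrowed. The use of minuscule weights to find fixed vectors comes from \cite{GT,SZ,Zav}, and Lemma~\ref{l:fixed} is essentially contained in \cite{SZ}. Cancellation between the factors of a Steinberg tensor product is used in \cite{GS}. From \cite{Gr15} we keep, in the defining characteristic, the test elements for $E_6(q)$, $^2E_6(q)$, $E_7(q)$ and (for odd $q$) $^3D_4(q)$, the use of linear and unitary subgroups of orthogonal groups and of $Sp_2(q)\times Sp_{2n-2}(q)$, and the alternative that opens the last case of Proposition~\ref{p:equi}. That alternative goes back to \cite{VS}.

\section{Preliminaries}

Modules are finite-dimensional right modules. We refer to \cite{GLS} for the basic structure of groups of Lie type. Let $d$ be the order of the centre of the universal version of $S$. Thus $d=(2,q-1)$ for $S_{2n}(q)$, $O_{2n+1}(q)$ and $E_7(q)$, $d=(4,q^n-\e)$ for $O_{2n}^\e(q)$, $d=(3,q-\e)$ for $E_6^\e(q)$, and $d=1$ otherwise. Here $E_6^+=E_6$ and $E_6^-={}^2E_6$. A \emph{$p'$-order} is a member of $\omega(S)$ prime to $p$.

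\begin{lemma}\label{l:red}
Propositions~\ref{p:equi} and~\ref{p:cross} imply Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
Let $H$ be a proper cover of least order with $\omega(H)\subseteq\omega(S)$, and let $H/K=S$. Then $K$ is a minimal normal subgroup. By the Frattini argument, the normalizer of a nontrivial Sylow subgroup of $K$ is also a proper cover, so it equals $H$. Hence $K$ is an elementary abelian $r$-group, and so an $S$-module. Let $g\in S$ be active on $K$, with order $m$ such that $rm\notin\omega(S)$, and let $h$ be a preimage of $g$. For $v\in K$ we have $(hv)^m=h^mv^{\nu(g)}\in K$. This is not constant in $v$, so some $hv$ has order $rm$, a contradiction.
\end{proof}

Extension of scalars does not affect activity, so we now take all modules over algebraically closed fields. A group acting on a group $A$ is \emph{semiregular} if each of its nonidentity elements fixes only the identity of $A$. By Schur's lemma, an abelian group acting faithfully and irreducibly on a finite vector space is cyclic and semiregular. Part (a) of the next lemma is a form of Mazurov's lemma on Frobenius groups \cite[Lemma~1]{Maz}.

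\begin{lemma}\label{l:frob}
Let $V$ be a module for a finite group, $A$ an abelian subgroup of order prime to the characteristic, and $g$ an element normalizing $A$. Then $g$ is active on $V$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\gen g$ is semiregular on $A$, and $[V,A]\neq0$;
\item[\rm(b)] $\gen g/\gen h$ is semiregular on $A$, where $\gen h=C_{\gen g}(A)$, and $h$ is active on $[V,A]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the case $h=1$ of (b). The space $[V,A]$ is the direct sum of the eigenspaces of the nontrivial characters of $A$. A fixed-point-free automorphism of $A$ fixes no nontrivial character, so $\gen g/\gen h$ permutes these eigenspaces freely. Choose $w$ in one of them with $w\nu(h)\neq0$. Then $w\nu(g)$ is the sum of the nonzero vectors $w\nu(h)g^i$, $0\leqslant i<|g|/|h|$, which lie in different eigenspaces.
\end{proof}

For $k\geqslant3$, let $z_k$ be a prime modulo which $q$ has order $k$. By Zsigmondy's theorem \cite{Zs} it exists unless $(q,k)=(2,6)$, and in that case we put $z_6=9$. So $z_k$ is always an odd prime power modulo which $q$ has order $k$.

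A \emph{list of rank $n$} is a sequence $(q^{n_1}-\e_1,\dots,q^{n_s}-\e_s)$ with $n_i\geqslant1$, $\sum n_i=n$ and $\e_i=\pm1$. A number \emph{fits} the list if it divides the least common multiple of its members. We use the following remark constantly: if $z_k$ fits a list, then the list has a member $q^i-1$ with $k\mid i$, or a member $q^i+1$ with $2i/k$ an odd integer.

Let $S$ be $S_{2n}(q)$, $O_{2n+1}(q)$ or $O^\e_{2n}(q)$. Every $p'$-element of $S$ lies in a maximal torus. The maximal tori are described by the lists of rank $n$, subject to $\prod\e_i=\e$ for $O^\e_{2n}(q)$. The torus of a list is a section of order $\frac1d\prod(q^{n_i}-\e_i)$ of the direct product of cyclic groups of orders $q^{n_i}-\e_i$ (see \cite{BG}).

\begin{lemma}\label{l:list}
Let $m\geqslant3$. Consider a list of rank $m$, other than $(q^m-1)$, such that $z_k$ fits it for every divisor $k\geqslant3$ of $m$. Then $m$ is even, one member is $q^{m/2}+1$, and every member divides $q^{m/2}-1$ or $q^{m/2}+1$. If some $n_i$ equals $1$, then $m$ is a power of $2$.
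\end{lemma}

\begin{proof}
Since $z_m$ fits, $m$ is even and one member is $q^{m/2}+1$. The others form a list of rank $m/2$, which settles the case $m=4$. If $m>4$, then induction applies to this shorter list, because $z_k$ does not divide $q^{m/2}+1$ when $k$ divides $m/2$. So its members divide $q^{m/2}-1$, and if some $n_i$ equals $1$, then $m/2$ is a power of $2$.
\end{proof}

\begin{lemma}\label{l:mixed}
Let $S$ be $S_{2n}(q)$, $O_{2n+1}(q)$ or $O^\pm_{2n}(q)$, and let $pt\in\omega(S)$ with $p\nmid t$. Then $t$ fits a list of rank $n-1$. For $O^\pm_{2n}(q)$, this list can be chosen with some $n_i=1$.
\end{lemma}

\begin{proof}
The corresponding matrix group has a semisimple element $x$, of order divisible by $t$, that commutes with a nontrivial unipotent element. So the connected centralizer of $x$ in the algebraic group is not a torus, and some root takes the value $1$ at $x$. Write the eigenvalues of $x$ as $\lambda_1^{\pm1},\dots,\lambda_n^{\pm1}$, with an extra $1$ in odd dimension. Then $\lambda_i=\lambda_j^{\pm1}$ for some $i\neq j$, or else $S\neq O^\pm_{2n}(q)$ and some $\lambda_i$ is $\pm1$. Hence the set $\Lambda$ of eigenvalues other than $\pm1$ has at most $2n-2$ elements.

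Split $\Lambda$ into orbits under the maps $\lambda\mapsto\lambda^q$ and $\lambda\mapsto\lambda^{-1}$. Each orbit has even size $2n_i$, and the order of its elements divides $q^{n_i}-\e_i$ for a suitable sign $\e_i$. Complete these numbers to a list of rank $n-1$ by adding members $q-1$. Then $|x|$ fits this list (for odd $q$, all members are even). If $S=O^\pm_{2n}(q)$ and nothing was added, then exactly one pair $\lambda^{\pm1}$ in $\Lambda$ consists of repeated eigenvalues, and this pair is an orbit.
\end{proof}

For exceptional groups we quote the following facts. See \cite{DM,GZ} for (a), \cite{But} for (b), \cite{DF,DM,Lub} for (c) and (d), and \cite[Proposition~3.2]{VV} for (e).

\begin{lemma}\label{l:exc}
\begin{itemize}
\item[\rm(a)] In $^3D_4(q)$ and $F_4(q)$, every $p'$-order divides one of $q^4-q^2+1$, $(q^3-1)(q+1)$, $(q^3+1)(q-1)$, $q^4\pm1$. If $pt\in\omega(S)$ and $p\nmid t$, then $t$ divides one of $q^3\pm1$, or $S=F_4(q)$ and $t$ divides $q^4-1$.
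\item[\rm(b)] In $E_6^\e(q)$, every $p'$-order divides one of
\begin{gather*}
\frac{q^6+\e q^3+1}d,\quad \frac{(q^4-q^2+1)(q^2+\e q+1)}d,\quad \frac{(q^4+1)(q^2-1)}d,\quad \frac{q^6-1}d,\\
\frac{(q^5-\e)(q+\e)}d,\quad \frac{(q^4-1)(q^2-\e q+1)}d,\quad q^5-\e,\quad (q^3-\e)(q+\e),\quad q^4-1.
\end{gather*}
\item[\rm(c)] In $E_7(q)$, a maximal torus of order divisible by $z_7$ or $z_{14}$ has order $(q^7-1)/d$ or $(q^7+1)/d$ respectively.
\item[\rm(d)] The maximal tori of order $(q^3-1)(q+1)$ in $^3D_4(q)$, $q\geqslant2$, and of order $(q^4+1)(q^2-1)/d$ in $^2E_6(q)$ are cyclic.
\item[\rm(e)] We have $pz_8\notin\omega(E_6^\pm(q))$ and $pz_9\notin\omega(E_7(q))$.
\end{itemize}
\end{lemma}

\begin{table}[ht]
\caption{The numbers $a$, $b$ and $l$}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
$S$&$a$&$b$&$l$\\
\hline
$S_{2n}(q)$; $O_{2n+1}(q)$ with $q^n\equiv3\ (4)$&$(q^n-1)/d$&$(q^n+1)/d$&$2n$\\
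$O^-_{2n}(q)$; $O_{2n+1}(q)$ with $q^n\equiv1\ (4)$&$(q^{n-1}+1)(q-1)/d$&$(q^n+1)/d$&$2n$\\
$O^+_{2n}(q)$, $n$ odd&$(q^n-1)/d$&$(q^{n-1}+1)(q+1)/d$&$2n-2$\\
$O^+_{2n}(q)$, $n$ even&$(q^{n-1}-1)/(2,q-1)$&$(q^{n-1}+1)(q+1)/d$&$2n-2$\\
$^3D_4(q)$, $F_4(q)$&$(q^3-1)(q+1)$&$q^4-q^2+1$&$12$\\
$E_6(q)$&$(q^6-1)/d$&$(q^6+q^3+1)/d$&$9$\\
$^2E_6(q)$&$(q^4+1)(q^2-1)/d$&$(q^6-q^3+1)/d$&$18$\\
$E_7(q)$&$(q^7-1)/d$&$(q^7+1)/d$&$14$\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{l:ab}
Let $a$, $b$ and $l$ be as in Table~\ref{tab}.
\begin{itemize}
\item[\rm(a)] No proper multiple of $a$ is a $p'$-order.
\item[\rm(b)] We have $(a,b)=1$ and $z_l\in\omega(S)$, and every $p'$-order divisible by $z_l$ divides $b$.
\end{itemize}
\end{lemma}

\begin{proof}
A common prime divisor of $a$ and $b$ could only be $3$ for $E_6^\pm(q)$ and $2$ otherwise. Reduction modulo $9$ or $4$ excludes it. In the last four rows, $a$ is divisible by $z_3$, $z_3z_6$, $z_8$ and $z_7$ respectively, and the remaining claims are read from Lemma~\ref{l:exc}. In the first four rows, $z_l$ fits the list of only one type of torus, namely $(q^n+1)$ or $(q^{n-1}+1,q+1)$, and this torus has order $b$. This proves (b).

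For (a), let $T$ be a maximal torus of a classical group $S$ with exponent divisible by $a$. We show that this exponent is less than $2a$.

\emph{Row 1.} If the list of $T$ is $(q^n\pm1)$, then $|T|<2a$. Otherwise $n$ is even and every member divides one of $q^{n/2}\pm1$, and hence divides $a$. This is clear for $n=2$, and is Lemma~\ref{l:list} for $n\geqslant3$.

\emph{Row 2.} Since $z_{2n-2}\mid a$, either $|T|=a$, or $S=O_{2n+1}(q)$ and the list is $(q^{n-1}+1,q+1)$. In the latter case $|T|<2a$ unless $q=3$. If $q=3$, then $n$ is even and both members divide $a$.

\emph{Row 3.} Since $z_n\mid a$, the list is $(q^n-1)$ and $|T|=a$.

\emph{Row 4.} Since $z_{n-1}\mid a$, the list is $(q^{n-1}-1,q-1)$. This suffices for even $q$. For odd $q$, the preimage of $T$ in $\Omega^+_{2n}(q)$ consists of the pairs in $\mathbb F_{q^{n-1}}^*\times\mathbb F_q^*$ whose entries are both squares or both nonsquares. The $a$-th power of such a pair is $\pm1$.
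\end{proof}

\section{Fixed vectors in the defining characteristic}

In this section, $\overline G$ is a simply connected simple algebraic group over $\overline{\mathbb F}_p$. We assume that either all its roots have the same length, or it has type $B_n$ or $C_n$ and $p$ is odd. Let $M$ be a nonzero rational $\overline G$-module. For classical types, $e_1,\dots,e_n$ are the usual coordinate weights.

\begin{lemma}\label{l:weights}
There are dominant weights $\mu_0,\dots,\mu_s$, each zero or minuscule, such that $\sum p^i\mu_i'$ is a weight of $M$ for every choice of Weyl group conjugates $\mu_i'$ of the $\mu_i$.
\end{lemma}

\begin{proof}
We may take $M$ irreducible. By Steinberg's tensor product theorem \cite[Theorem~41]{St}, $M=\bigotimes L(\lambda_i)^{(p^i)}$ with $p$-restricted highest weights $\lambda_i$. Premet's theorem \cite{Pr} states that, under our assumption on $p$, the module $L(\lambda_i)$ has the same set of weights as the irreducible module with this highest weight in characteristic zero. That set contains the orbit of a zero or minuscule weight $\mu_i$.
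\end{proof}

\begin{lemma}\label{l:fixed}
A semisimple element $g\in\overline G$ satisfies $C_M(g)\neq0$ in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\overline G=Spin_N$ with $N\geqslant7$, and $g$ is conjugate into the subgroup $SL_m$ with roots $e_i-e_j$ $(i,j\leqslant m)$, where $2m<N$;
\item[\rm(b)] $\overline G=SL_3$ and $g$ has eigenvalue $1$;
\item[\rm(c)] $\overline G$ has type $E_6$ or $E_7$, and $g$ is an element of order $z_8$ or $z_9$ in the universal version of $E_6^\pm(q)$ or $E_7(q)$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:weights}, it suffices to show that $g$ has eigenvalue $1$ on every minuscule module. In (a), the weights $e_{m+1},\dots,e_n$ and $\frac12(e_1+\dots+e_m\pm e_{m+1}\pm\dots\pm e_n)$ are trivial on the maximal torus of $SL_m$, and they meet every minuscule orbit. In (b), the minuscule modules are the natural module and its dual. In (c), they have dimension $27$ or $56$, and the finite group acts by matrices over $\mathbb F_{q^2}$. The eigenvalues of $g$ other than $1$ therefore fall into orbits of length $4$ or $9$ under $\lambda\mapsto\lambda^{q^2}$, whereas $4\nmid27$ and $9\nmid56$.
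\end{proof}

\section{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Proposition~\ref{p:equi}]
Let $G$ be the universal version of $S$ and $\overline G$ the corresponding simply connected algebraic group. Passing to a submodule, we take $V$ irreducible. It then extends to a rational $\overline G$-module by Steinberg's restriction theorem \cite[Theorem~43]{St}. Note that a $p'$-element with a nonzero fixed vector is active.

\case{Exceptional groups.} For $E_6^\pm(q)$ and $E_7(q)$, combine Lemmas~\ref{l:fixed}(c) and~\ref{l:exc}(e). The groups $^3D_4(q)$ and $F_4(q)$ have a subgroup $X\simeq SL_3(q)$ generated by long root subgroups. It lies in a subsystem subgroup $SL_3$ of $Spin_8\leqslant\overline G$, so its semisimple elements have nonzero fixed vectors by Lemma~\ref{l:fixed}(a).

In $^3D_4(q)$, take $g\in X$ of order $q^2-1$. Since $q>2$, this number divides neither of $q^3\pm1$. In $F_4(q)$, take $x\in X$ of order $z_3$. The subgroup $SL_3$ generated by short root subgroups that centralizes $X$ acts on $C_V(x)\neq0$. Choose $y$ of order $q+1$ in its subgroup $SL_2(q)$. By Lemma~\ref{l:fixed}(b), $g=xy$ has a nonzero fixed vector, and $|g|=z_3(q+1)$ divides none of $q^3\pm1$, $q^4-1$. In both groups, $p|g|\notin\omega(S)$ by Lemma~\ref{l:exc}(a).

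\case{The groups $O_{2m+1}(q)$ and $O^\pm_{2m+2}(q)$, $m\geqslant3$, where $q$ is odd or $m$ is not a power of $2$.}
Put $\e=-1$ if $m$ is a power of $2$ and $q\equiv1\pmod4$, and $\e=1$ otherwise. The subgroup $Spin^+_{2m}(q)$ of $G$ contains $SU_m(q)$ or $SL_m(q)$ respectively, and this group meets $Z(G)$ trivially. Take in it an element of order $t=(q^m-1)/(q-\e)$. It is active by Lemma~\ref{l:fixed}(a).

Suppose that $pt\in\omega(S)$. By Lemma~\ref{l:mixed}, $t$ fits a list of rank $m$ with some $n_i=1$ (for $O_{2m+1}(q)$, add a member $q-1$). By Lemma~\ref{l:list}, $m$ is a power of $2$, so $q$ is odd. Moreover, one member is $q^{m/2}+1$, so all the others have $n_i<m/2$. Then no member is divisible by the $2$-part of $q^{m/2}-1$. But this $2$-part divides $t$, because $q-\e\equiv2\pmod4$, a contradiction.

\case{The groups $S_{2n}(q)$, $q$ odd.} In Lemma~\ref{l:weights}, each $\mu_i$ is $0$ or $e_1$, and $e_1$ occurs an even number of times because $-1$ acts trivially on $V$. Suppose that a semisimple $g\in Sp_{2n}(q)$ has a nonempty set of eigenvalues closed under inversion and $p$-th powers, and let $\theta$ belong to this set. We can choose the nonzero $\mu'_i$ so that the values $\mu'_i(g)^{p^i}$ are alternately $\theta$ and $\theta^{-1}$. Hence $C_V(g)\neq0$.

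For $S_4(3)$ this applies to an element of order $5$, and $15\notin\omega(S)$ by Lemma~\ref{l:mixed}. Otherwise choose $\e=\pm1$ with $q^{n-1}-\e\equiv2\pmod4$, and let $g\in Sp_2(q)\times Sp_{2n-2}(q)$ have components of orders $4$ and $(q^{n-1}-\e)/2$. Both primitive fourth roots of unity are eigenvalues of $g$, so $C_V(g)\neq0$. The image of $g$ in $S$ has order $t=2(q^{n-1}-\e)$. If $n=2$, then $t>q+1$. If $n\geqslant3$, then either $\e=-1$ and $z_{2n-2}\mid t$, or $\e=1$, $n-1$ is odd and $z_{n-1}\mid t$; so the only list of rank $n-1$ that $t$ could fit is $(q^{n-1}-\e)$. Thus $t$ fits no list of rank $n-1$, and $pt\notin\omega(S)$.

\case{The remaining groups, $q$ even.} Let $j$ be a power of $2$. The alternating form $\operatorname{Tr}(\alpha\beta^{q^j})$ on the $\mathbb F_q$-space $\mathbb F_{q^{2j}}$ is preserved by a multiplication $f$ of order $q^j+1$ and by the map $u\colon\alpha\mapsto\alpha^q$ of order $2j$. So $f,u\in Sp_{2j}(q)$. Since $u^j$ inverts $f$, the group $\gen u$ is semiregular on $\gen f$.

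Suppose that $x\in S$ has odd order $t$ prime to $q^j+1$, that $x$ centralizes a subgroup $Sp_{2j}(q)$, and that $W=C_V(x)\neq0$. If $f$ acts trivially on $W$, then $xf$ is active. Otherwise $u$ is active on $W$ by Lemma~\ref{l:frob}(a), and so is $xu$, as $\nu(xu)=\nu(x)\nu(u)$. It is therefore enough to find such $x$ and $j$ with
\begin{equation}\label{e:two}
2t(q^j+1)\notin\omega(S)\quad\text{and}\quad 4jt\notin\omega(S).
\end{equation}

Let $S=O^\pm_{2m+2}(q)$ with $m$ a power of $2$. It contains $Sp_{2m}(q)$, and we take $x=1$, $j=m$. The first condition follows from Lemma~\ref{l:mixed} applied to $z_{2m}$. An element of order $4m$ would have Jordan type $(2m+2)$ or $(2m+1,1)$ on the natural module. Neither occurs: a unipotent element of $\Omega^\pm_{2m+2}(q)$ has an even number of blocks, and an even number of blocks of each odd size.

Let $S=S_{2n}(q)$. Write $n=k+j$, where $k=0$ if $n=2$, and otherwise $k$ is odd and $j\in\{1,2\}$. In the first factor of $Sp_{2k}(q)\times Sp_{2j}(q)$, take $x=1$ if $k=0$, take $x$ of order $3$ if $k=1$, and take $x\in SL_k(q)$ of order $z_k$ if $k\geqslant3$.

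We check \eqref{e:two}. All eigenspaces of any element of order $t$ on the natural module have dimension at most $2j$; for $k\geqslant3$, such an element has $2k$ distinct eigenvalues other than $1$, all simple. So a $2$-element commuting with it has order at most $2j$. Next, $t(q^j+1)$ fits no list of rank $n-1$. For $k\leqslant1$ we have $j=2$, and $z_4$ would force $n=3$ and the list $(q^2+1)$, which $3$ does not fit. For $k\geqslant3$, the list would consist of $q^k-1$, which is prime to $q^j+1$, and $j-1$ members $q\pm1$. Now \eqref{e:two} follows from Lemma~\ref{l:mixed}.

It remains to consider $C_V(x)$, and there is nothing to prove for $n=2$. For $n\geqslant3$, regard $V$ as a $Spin_{2n}$-module via $Spin_{2n}\to SO_{2n}<Sp_{2n}$. If $n\geqslant4$, then $C_V(x)\neq0$ by Lemma~\ref{l:fixed}(a). If $n=3$, apply Lemma~\ref{l:weights} to $Spin_6$. Suppose that some $\mu_i$ is $e_1$. Its conjugates take all three cube roots of unity as values at $x$, so one of the weights in that lemma is trivial at $x$, and $C_V(x)\neq0$. Otherwise every $\mu_i$ is conjugate to $0$ or $\pm\frac12(e_1+e_2+e_3)$. In this case we use instead an element of order $z_3$ in $SL_3(q)$. It has a nonzero fixed vector, and $2z_3\notin\omega(S)$ by Lemma~\ref{l:mixed}.
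\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cross}]
Let $a$, $b$ and $l$ be as in Table~\ref{tab}. We shall find $g\in S$ of order $a$ that is active on every faithful module in characteristic $r$. This suffices. Indeed, $ra\notin\omega(S)$ by Lemma~\ref{l:ab}(a), which settles faithful modules. If $S$ acts trivially on $V$, then every $r'$-element is active. We then take $g$ if $r\nmid a$, and an element of order $z_l$ if $r\mid a$; in the latter case $r\nmid b$, so $rz_l\notin\omega(S)$ by Lemma~\ref{l:ab}(b).

In the first two cases below, $\gen g$ is semiregular on a nontrivial abelian $p$-subgroup, so Lemma~\ref{l:frob}(a) applies.

\case{The groups $S_{2n}(q)$, $E_6(q)$ and $E_7(q)$.} They contain $L_2(q^n)$, $L_3(q^3)$ and $L_2(q^7)$ respectively; see \cite[Table~5.1]{LSS} for the last two. A point stabilizer in $L_k(q_1)$ contains a Frobenius group with elementary abelian kernel of order $q_1^{k-1}$ and cyclic complement of order $(q_1^{k-1}-1)/(k,q_1-1)$. In all three cases this order is $a$.

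\case{Orthogonal groups.} If $q^n\equiv-\e\pmod4$, then the subgroup $\Omega^\e_{2n}(q)$ of $O_{2n+1}(q)$ has trivial centre, and the formulas of Table~\ref{tab} give the same $a$ for both groups. So we may take $S=O^\e_{2n}(q)$, now allowing $n=3$. The unipotent radical $U$ of the stabilizer of a singular point is abelian. It is the natural module for $\Omega^\e_{2n-2}(q)$, and a Levi subgroup acts on it faithfully.

If $\e=-$, the Levi subgroup contains the torus with list $(q^{n-1}+1,q-1)$, of order $a$. This torus has an element of order $z_{2n-2}$, so it is irreducible on $U$, and hence cyclic and semiregular.

If $\e=+$ and $n$ is even, let $g\in\Omega^+_{2n-2}(q)$ be the $(2,q-1)$-th power of a Singer cycle of $GL_{n-1}(q)$. All its eigenvalues on $U$ have order $a$.

If $\e=+$ and $n$ is odd, let $g$ generate the torus with list $(q^n-1)$. It stabilizes a totally singular $n$-space, and the unipotent radical of this stabilizer is $\bigwedge^2\mathbb F_q^n$. An element of the torus represented by $\lambda\in\mathbb F_{q^n}^*$ acts on the radical with eigenvalues $\lambda^{q^i+q^j}$. As $n$ is odd, $(q^i+q^j,q^n-1)$ divides $2$. So eigenvalue $1$ occurs only for $\lambda=\pm1$, that is, for the identity of $S$.

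\case{The groups $^3D_4(q)$, $F_4(q)$ and $^2E_6(q)$.} Since $^3D_4(q)<F_4(q)$ \cite[Table~5.1]{LSS}, we may take $S={}^3D_4(q)$, now allowing $q=2$, or $S={}^2E_6(q)$. View $S$ inside the adjoint algebraic group, and number the simple roots as in Bourbaki. Let $UL$ be the parabolic subgroup of $S$ obtained by deleting the orbit of $\alpha_1$ under the graph symmetry, and let $\overline L$ be the algebraic Levi subgroup. It has type $A_1$ or $D_4$ respectively. By the commutator relations, $Z=Z(U)$ has order $q^2$ or $q^8$, and is the natural module for $SL_2(q)$ or $\Omega_8^-(q)$.

The group $L$ contains a maximal torus of order $a$, and by Lemma~\ref{l:exc}(d) it is a cyclic group $\gen g$. It contains an element of order $q+1$ of $SL_2(q)$, or an element of order $z_8$, so it is irreducible on $Z$. Thus $\gen g/\gen h$ is semiregular on $Z$, where $\gen h=C_{\gen g}(Z)$. By Lemma~\ref{l:frob}(b), it remains to show that $h$ is active on the $UL$-module $W=[V,Z]$.

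The kernel of $\overline L$ on $Z\otimes_{\mathbb F_q}\overline{\mathbb F}_q$ is a normal subgroup not containing the simple algebraic group $[\overline L,\overline L]$. It is therefore central, and $h\in Z(\overline L)$. So the simple roots of $\overline L$ take the value $1$ at $h$, while the deleted roots take values Galois conjugate to $\lambda=\alpha_1(h)$. As the group is adjoint, $|\lambda|=|h|$. The root subgroup $A\leqslant U$ belonging to the orbit of $\alpha_1$ is the additive group of $\mathbb F_{q^3}$ or $\mathbb F_{q^2}$, and $h$ acts on it as multiplication by $\lambda$. Hence $\gen h$ is semiregular on $A$. Finally, $Z$ is faithful on $W$, since $V=W\oplus C_V(Z)$. As $Z$ is the centre of the $p$-group $U$, the group $U$ is faithful on $W$ too. So $[W,A]\neq0$, and $h$ is active on $W$ by Lemma~\ref{l:frob}(a).
\end{proof}

By Lemma~\ref{l:red}, this proves Theorem~\ref{t:main}.

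\begin{thebibliography}{99}\small

\bibitem{But} A.\,A. Buturlakin, Spectra of finite simple groups $E_6(q)$ and $^2E_6(q)$, \emph{Algebra Logic} 52 (2013), 188--202.

\bibitem{BG} A.\,A. Buturlakin, M.\,A. Grechkoseeva, The cyclic structure of maximal tori of the finite classical groups, \emph{Algebra Logic} 46 (2007), 73--89.

\bibitem{DF} D.\,I. Deriziotis, A.\,P. Fakiolas, The maximal tori in the finite Chevalley groups of type $E_6$, $E_7$ and $E_8$, \emph{Comm. Algebra} 19 (1991), 889--903.

\bibitem{DM} D.\,I. Deriziotis, G.\,O. Michler, Character table and blocks of finite simple triality groups $^3D_4(q)$, \emph{Trans. Amer. Math. Soc.} 303 (1987), 39--70.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gr11} M.\,A. Grechkoseeva, On element orders in covers of finite simple classical groups, \emph{J. Algebra} 339 (2011), 304--319.

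\bibitem{Gr15} M.\,A. Grechkoseeva, On element orders in covers of finite simple groups of Lie type, \emph{J. Algebra Appl.} 14 (2015), 1550056; arXiv:1401.7462.

\bibitem{Survey} M.\,A. Grechkoseeva, V.\,D. Mazurov, W. Shi, A.\,V. Vasil'ev, N. Yang, Finite groups isospectral to simple groups, arXiv:2111.15198.

\bibitem{GS} M.\,A. Grechkoseeva, S.\,V. Skresanov, On element orders in covers of $L_4(q)$ and $U_4(q)$, \emph{Sib. \`Elektron. Mat. Izv.} 17 (2020), 585--589.

\bibitem{GZ} M.\,A. Grechkoseeva, M.\,A. Zvezdina, On spectra of automorphic extensions of finite simple groups $F_4(q)$ and $^3D_4(q)$, \emph{J. Algebra Appl.} 15 (2016), 1650168.

\bibitem{GT} R.\,M. Guralnick, P.\,H. Tiep, Finite simple unisingular groups of Lie type, \emph{J. Group Theory} 6 (2003), 271--310.

\bibitem{LSS} M.\,W. Liebeck, J. Saxl, G.\,M. Seitz, Subgroups of maximal rank in finite exceptional groups of Lie type, \emph{Proc. London Math. Soc.} (3) 65 (1992), 297--325.

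\bibitem{Lub} F. L\"ubeck, Greatest common divisors of values of integer polynomials and an application to maximal tori, arXiv:2308.10971.

\bibitem{Maz} V.\,D. Mazurov, Characterizations of finite groups by sets of orders of their elements, \emph{Algebra Logic} 36 (1997), 23--32.

\bibitem{Pr} A.\,A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, \emph{Mat. Sb.} 133(175) (1987), 167--183.

\bibitem{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{SZ} I.\,D. Suprunenko, A.\,E. Zalesskii, Fixed vectors for elements in modules for algebraic groups, \emph{Internat. J. Algebra Comput.} 17 (2007), 1249--1261.

\bibitem{VS} A.\,V. Vasil'ev, A.\,M. Staroletov, Recognizability of groups $G_2(q)$ by spectrum, \emph{Algebra Logic} 52 (2013), 1--14.

\bibitem{VV} A.\,V. Vasil'ev, E.\,P. Vdovin, An adjacency criterion for the prime graph of a finite simple group, \emph{Algebra Logic} 44 (2005), 381--406.

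\bibitem{Zav} A.\,V. Zavarnitsine, Properties of element orders in covers for $L_n(q)$ and $U_n(q)$, \emph{Siberian Math. J.} 49 (2008), 246--256.

\bibitem{Zs} K. Zsigmondy, Zur Theorie der Potenzreste, \emph{Monatsh. Math. Phys.} 3 (1892), 265--284.

\end{thebibliography}

\end{document}
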